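\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\loss}{\operatorname{loss}}
\newcommand{\claim}[1]{\medskip\noindent\textbf{#1}}

\title{Fairness for Multi-Self Agents\\ without Strict Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bade and Segal-Halevi proved that, if all selves have strictly convex preferences, some Pareto optimum guarantees the fair share to every self and is envy-free according to the leximin aggregation of each agent's selves. We replace strict convexity by a much weaker condition, \emph{parallel flats}, which also holds for linear utilities, piecewise-linear concave utilities and all risk-averse expected utilities. Selves of these different kinds may be mixed freely.

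Convexity alone is not enough, whatever the aggregator. In some convex economy with four agents and three goods, every Pareto optimum with the fair-share guarantee leaves an agent who unambiguously prefers another agent's bundle. For the leximin aggregator, existence fails even with two goods and concave utilities. In each example a single self lacks parallel flats.
\end{abstract}

\section{Introduction}
We study the division of goods among agents who each have several selves. The selves may be the members of a family, or the priors of a decision maker who faces Knightian uncertainty \citep{Bewley}. All selves of an agent consume the same bundle, but they may rank bundles differently. An allocation has the \emph{unambiguous fair-share guarantee} if no self would rather have the average bundle. It is \emph{aggregate envy-free} if no agent would rather have another agent's bundle, once her selves are aggregated into a single ranking.

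\citet{BS} showed that efficiency may force some self to be envious. Their main positive result on envy (their Theorem 3.3)\footnote{Statement numbers refer to the arXiv version.} reconciles efficiency with the unambiguous fair-share guarantee and with envy-freeness according to the leximin aggregator. It assumes that every self has strictly convex preferences, and so excludes perfect substitutes and risk neutrality. For fully rational agents convexity suffices \citep{Foley,Varian}. We ask how much of strict convexity multi-self agents need.

The known proof uses a market equilibrium from equal endowments in which each agent maximizes the lowest utility of her selves. That approach fails already for linear selves. Let three agents share three units of each of two goods. Two agents are fully rational, with utilities $3x^1+x^2-4$ and $x^1+3x^2-4$. The third has two selves, with utilities $x^1+x^2-2$ and $2x^1+x^2-3$. The market clears only at equal prices,\footnote{If good 1 is cheaper, the first and third agents each demand more than two units of it. If it is dearer, the first agent demands less than two units, the second none, and the third at most one.} where the agents get $(2,0)$, $(0,2)$ and $(1,1)$. One self of the third agent is indifferent between $(1,1)$ and $(2,0)$, and the other prefers $(2,0)$. So she envies the first agent according to every aggregator. Moving a tenth of a unit of good 1 from the first agent to the third removes leximin envy and keeps efficiency and the fair shares, but incomes are then unequal.

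Theorem \ref{main} shows that a fair and efficient allocation exists whenever all selves have \emph{parallel flats}. Indifference surfaces may contain segments, as long as a direction in which a self can move without loss remains such a direction at nearby bundles. The condition holds for strictly convex preferences, so the theorem contains that of Bade and Segal-Halevi. It also holds for linear, piecewise-linear concave and additively separable concave utilities (Proposition \ref{examples}). The proof uses no prices, yet it retains two further properties of market equilibria. The allocation is efficient for the leximin preferences themselves, and no agent prefers the average bundle of any group to her own.

One would like to assume only convexity, if necessary with a better aggregator. Theorem \ref{negative} shows that this is impossible, even if the aggregator is tailored to the economy. In its example, every Pareto optimum with the unambiguous fair-share guarantee leaves an agent whose selves all weakly prefer another agent's bundle, one of them strictly. Proposition \ref{negative-lex} shows that, for the leximin aggregator, concave utilities and two goods do not restore existence. In both examples only one self lacks parallel flats, and that self belongs to a fully rational agent.

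\section{Preliminaries}
\subsection{Goods and Agents}
We use the model of \citet{BS}. A set $I$ of $n$ agents divides an endowment $e\gg0$ of $G$ divisible goods. A \emph{bundle} is a vector $x=(x^1,\dots,x^G)\in\R^G_+$. An \emph{allocation} $\bx=(x_i)_{i\in I}$ consists of bundles that sum to $e$.\footnote{Utilities will be nondecreasing, so permitting disposal would change none of the results.} The average bundle of a nonempty group $J\subseteq I$ is $\bar x_J=\frac1{|J|}\sum_{j\in J}x_j$. The \emph{fair share} is $\bar e=e/n=\bar x_I$.

\subsection{Selves and Aggregators}
Agent $i$ has a finite nonempty set $S_i$ of selves, and is \emph{fully rational} if $|S_i|=1$. We treat the sets $S_i$ as disjoint. Each self $s$ has a continuous, nondecreasing utility $u_s:\R^G_+\to\R$ with $u_s(\bar e)=0$.\footnote{Bade and Segal-Halevi require strictly increasing utilities. Our counterexamples meet that requirement.} A self ranks allocations by her agent's bundle.

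All preferences are \emph{convex}: if $u_s(x)>u_s(x')$, then every bundle strictly between $x$ and $x'$ is better than $x'$. They are \emph{strictly convex} if the same conclusion holds for distinct indifferent bundles. Continuous convex preferences have convex upper contour sets \citep[Section 4.7]{Debreu}. Together with the definition, this gives the following property.
\begin{itemize}
\item[(C)] A convex combination of bundles that are all at least as good as $z$ is at least as good as $z$. It is strictly better than $z$ if some strictly better bundle has positive weight.
\end{itemize}

We write $x'\succ^U_ix$ if all selves of agent $i$ weakly prefer $x'$ to $x$ and one does so strictly. An \emph{aggregator} is a complete and transitive preference that respects every weak or strict ranking on which the selves agree in this sense. The \emph{leximin aggregator} $\succsim^{lex}_i$ sorts the utilities of $i$'s selves in increasing order and compares the sorted vectors lexicographically.

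A nonempty set $B\subseteq S_i$ is a \emph{bottom set} at $x$ if $u_s(x)<u_{s'}(x)$ for all $s\in B$ and $s'\in S_i\setminus B$. The bottom sets at $x$ are nested, they include $S_i$, and they remain bottom sets at all nearby bundles.

\begin{lemma}\label{bottom}
Suppose $x'\succsim^{lex}_ix$ and some self of $i$ is not indifferent between $x$ and $x'$. Then there is a bottom set at $x$ in which all selves weakly prefer $x'$, and one strictly prefers $x'$.
\end{lemma}
\begin{proof}
Let $T\subseteq S_i$ be the set of selves who are not indifferent. Put $v=\min_{s\in T}u_s(x)$ and $v'=\min_{s\in T}u_s(x')$. If $v'<v$, then each utility level below $v'$ occurs equally often at the two bundles, while $v'$ occurs more often at $x'$. This would give $x\succ^{lex}_ix'$. So $v'\ge v$, and $\{s\in S_i:u_s(x)\le v\}$ is the required set.
\end{proof}

\subsection{Notions of Fairness}
An allocation has the \emph{unambiguous fair-share guarantee (FS)} if every self has nonnegative utility. The set $E$ of such allocations is nonempty, compact and convex. Given an aggregator for each agent, an allocation is \emph{aggregate envy-free (EF)} if every agent ranks her own bundle at least as high as any other agent's. Agent $i$ \emph{unambiguously envies} $j$ if $x_j\succ^U_ix_i$. An allocation with unambiguous envy is not aggregate-EF for any aggregators.

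\subsection{Pareto Optimality}
For a set $A$ of selves, $\bx'$ is an \emph{$A$-improvement} on $\bx$ if all selves in $A$ weakly prefer $\bx'$ and one of them strictly prefers it. An allocation is \emph{Pareto optimal} if it admits no improvement for the set of all selves. We write $E_A$ for the set of allocations in $E$ that admit no $A$-improvement within $E$. In particular $E_\emptyset=E$.

An allocation $\bx'$ \emph{leximin-dominates} $\bx$ if $x'_i\succsim^{lex}_ix_i$ for all $i$, strictly for some $i$. An allocation that is not leximin-dominated is \emph{leximin-Pareto optimal}, and is then also Pareto optimal. Any allocation that leximin-dominates a member of $E$ lies in $E$.

\subsection{Parallel Flats}
A \emph{flat} of a utility $u$ is a segment on which $u$ is constant. We say that $u$ has \emph{parallel flats at $x$} if, for every flat $[x,x']$, there is $\theta\in(0,1)$ such that
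\[
u\bigl(z+\theta(x'-x)\bigr)\ge u(z)\quad\text{for all bundles $z$ near $x$.}
\]
The argument on the left is a bundle when $z$ is near $x$, since any coordinate that decreases from $x$ to $x'$ is positive at $x+\theta(x'-x)$. A self $s$ \emph{has parallel flats} if $u_s$ has parallel flats at every $x$ with $u_s(x)\ge0$. The condition is ordinal.

\begin{lemma}\label{persist}
Let $u$ have parallel flats at $x$, and let $u(x')\ge u(x)$. For each sufficiently small $\theta>0$, all bundles $z$ near $x$ satisfy $u(z+\theta(x'-x))\ge u(z)$. The inequality is strict if $u(x')>u(x)$.
\end{lemma}
\begin{proof}
If $[x,x']$ is a flat, the definition supplies one $\theta$, and (C) extends the inequality to all smaller ones. Otherwise some point of the segment is better than $x$. By (C), so is every point strictly between $x$ and $x'$. Continuity then gives the strict inequality.
\end{proof}

\begin{proposition}\label{examples}
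The following utilities have parallel flats at every bundle:
\begin{itemize}
\item[(a)] $u(x)=v(Lx)$, where $L$ is linear and $v$ represents a strictly convex preference;
\item[(b)] finite sums $u(x)=\sum_kv_k(a_k\cdot x)$, where each $v_k$ is a continuous concave function of one variable;
\item[(c)] the minimum of finitely many utilities that represent convex preferences and have parallel flats at every bundle.
\end{itemize}
\end{proposition}
\begin{proof}
Fix a flat $[x,x']$ and put $d=x'-x$.

(a) Strict convexity forces $Ld=0$, so $u(z+d/2)=u(z)$.

(b) The terms are concave along the flat and their sum is constant, so each is affine there. Say the $k$th term rises by $c_k$ from $x$ to $x'$, so that $\sum_kc_k=0$. If $a_k\cdot d>0$, the increment $v_k(r+a_k\cdot d/2)-v_k(r)$ is nonincreasing in $r$ and equals $c_k/2$ at $r=a_k\cdot(x+d/2)$. It is therefore at least $c_k/2$ at $r=a_k\cdot z$ for $z$ near $x$. The case $a_k\cdot d<0$ is symmetric, and the case $a_k\cdot d=0$ is trivial. Summing gives $u(z+d/2)\ge u(z)$.

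(c) Let $u=\min_ku_k$, and take $\theta$ small and $z$ near $x$. If $u_k(x)=u(x)$, then $u_k(x')\ge u_k(x)$, and Lemma \ref{persist} gives $u_k(z+\theta d)\ge u_k(z)\ge u(z)$. If $u_k(x)>u(x)$, continuity gives $u_k(z+\theta d)>u(z)$.
\end{proof}

Part (a) covers strictly convex preferences. Part (b) covers linear utilities and expected utilities with any concave Bernoulli function. Part (c) adds Leontief and all piecewise-linear concave utilities, as well as risk-averse maximin expected utilities with finitely many priors. Cobb-Douglas selves also have parallel flats: along a flat that is at least as good as $\bar e$, only goods with exponent zero can vary.

\subsection{Examples with transfers}\label{transfers}
Our counterexamples share the following format. Let $\bar e=(M,\dots,M)$ for a large $M$, and fix $m<G$. The \emph{position} and the \emph{transfer} of a bundle $x$ are
\[
y=(x^1-M,\dots,x^m-M),\qquad t=3\sum_{k=1}^G(x^k-M).
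\]
In an allocation, positions and transfers both sum to zero. We measure distances between positions in the norm $\|y\|=\sum_k|y^k|$, and write $r^+=\max\{r,0\}$.

Each self's utility at $(y,t)$ is the number $\ell$ that solves $t=f(\ell,y)$. Here $f$ is continuous, $f(\cdot,y)$ is an increasing bijection of $\R$, and $f(\ell,\cdot)$ is convex and $2$-Lipschitz. The utility is at least $\ell$ exactly when $t\ge f(\ell,y)$, and likewise for strict inequalities. So it is continuous and represents a convex preference. It is concave if $f$ is jointly convex. It is strictly increasing, because $\delta$ more units of any good raise $t$ by $3\delta$ and $f(\ell,y)$ by at most $2\delta$.

In each example, the fair-share inequalities and the zero-sum conditions confine all positions and transfers to a bounded set that does not depend on $M$. We take $M$ so large that every solution of these conditions comes from an allocation. Pareto improvements preserve the fair-share guarantee, so we may then ignore the nonnegativity of bundles.

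Given an allocation, let $f_i(y)$ be the least transfer that makes position $y$ at least as good as $x_i$ for all selves of agent $i$. This is a finite convex function with $f_i(y_i)=t_i$.

\begin{lemma}\label{slope}
At any unambiguous-FS Pareto optimum of such an economy, there is $g\in\R^m$ such that $f_i(y)\ge f_i(y_i)+g\cdot(y-y_i)$ for all $i$ and $y$.
\end{lemma}
\begin{proof}
The positions minimize $\sum_if_i(y_i)$ subject to $\sum_iy_i=0$, since any saving could be shared out to the benefit of all selves. A finite convex function minimized subject to linear equations has a Lagrange multiplier \citep[Section 28]{Rock70}. This multiplier is the required $g$.
\end{proof}

Write $|g|=\max_k|g^k|$. If some $f_i$ is $\lambda$-Lipschitz, then $|g|\le\lambda$. If $f_i(y)\le f_i(y_i)-\lambda\|y-y_i\|$ for some $i$ and some $y\ne y_i$, then $|g|\ge\lambda$.

\section{Envy-freeness with parallel flats}
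Throughout this section all selves have convex preferences with parallel flats.

\begin{theorem}\label{main}
Some unambiguous-FS allocation $\bx$ is leximin-Pareto optimal and satisfies $x_i\succsim^{lex}_i\bar x_J$ for every agent $i$ and every nonempty group $J$. In particular, there is an unambiguous-FS Pareto optimum that is aggregate-EF for the leximin aggregator.
\end{theorem}

Leximin preferences are discontinuous, so envy-freeness need not survive a passage to the limit. We therefore enlarge envy to an open condition, which we call near envy. Subsection \ref{sub:priority} finds an allocation that cannot be improved for the very selves who are nearly envious at it. Subsection \ref{sub:ef} calibrates near envy so that these selves, if there are any, can always be improved.

\subsection{Efficiency with priorities}\label{sub:priority}
Parallel flats enter the proof only through the next lemma, which slides an improvement to nearby allocations.

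\begin{lemma}\label{slide}
For any $\bx,\bx'\in E$ there are a vector $\bd$ and a neighborhood $O$ of $\bx$ in $E$ such that, for all $\bz\in O$:
\begin{itemize}
\item[(a)] $\bz+\bd\in E$;
\item[(b)] every self who weakly (strictly) prefers $\bx'$ to $\bx$ weakly (strictly) prefers $\bz+\bd$ to $\bz$.
\end{itemize}
Consequently, $E_A$ is compact for every set $A$ of selves.
\end{lemma}
\begin{proof}
Put $\bd=\theta(\bx'-\bx)$ for a small $\theta\in(0,1)$. There are finitely many selves, so Lemma \ref{persist} gives (b) on a small neighborhood, where $\bz+\bd$ is also an allocation. By (b), the selves who weakly prefer $\bx'$ keep a nonnegative utility. Any other self $s\in S_i$ has $u_s(x_i+d_i)>u_s(x'_i)\ge0$ by convexity, and so keeps a positive utility if $O$ is small enough. This proves (a). It follows that $E\setminus E_A$ is open in $E$.
\end{proof}

A \emph{priority rule} assigns a set $A(\bx)$ of selves to each $\bx\in E$, subject to two conditions. First, $A(\bx)\cap S_i$ is empty or a bottom set at $x_i$, for every $i$. Second, $\{\bx:s\in A(\bx)\}$ is open in $E$, for every self $s$.

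\begin{lemma}\label{priority}
For every priority rule there is a leximin-Pareto optimal $\bx\in E$ with $\bx\in E_{A(\bx)}$.
\end{lemma}
\begin{proof}
Suppose not. For each $\bx\in E$, choose $\bx'\in E$ that either is an $A(\bx)$-improvement on $\bx$ (a \emph{priority move}) or leximin-dominates $\bx$ (a \emph{leximin move}). We attach to the move a set $B_i$ of \emph{protected} selves for each agent $i$.
\begin{itemize}
\item In a priority move, $B_i=A(\bx)\cap S_i$.
\item In a leximin move, $B_i=S_i$ if all selves of $i$ are indifferent. Otherwise $B_i$ is the bottom set given by Lemma \ref{bottom}.
\end{itemize}
In both cases all protected selves weakly prefer $\bx'$, and at least one strictly prefers it. Call such a self a \emph{winner} of the move.

Let $p_s(\bz)$ be the distance from $\bz$ to the closed set of allocations in $E$ at which $s$ lacks priority, or $1$ if that set is empty. Then $p_s$ is continuous, and it is positive exactly where $s$ has priority. Take $\bd$ and $O$ from Lemma \ref{slide}. Shrink $O$ so that, for all $\bz\in O$:
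\begin{itemize}
\item[(i)] every nonempty $B_i$ is a bottom set at $z_i$;
\item[(ii)] $p_s(\bz)>p_{s'}(\bz)$ whenever $s\in A(\bx)$ and $s'\notin A(\bx)$.
\end{itemize}

Finitely many of these neighborhoods $O^1,\dots,O^r$ cover $E$. Let $\bd^1,\dots,\bd^r$ be their vectors, and let $\alpha_1,\dots,\alpha_r$ be a subordinate partition of unity. The map $\bz\mapsto\sum_k\alpha_k(\bz)(\bz+\bd^k)$ is continuous and sends $E$ into itself. By Brouwer's theorem it has a fixed point $\bz$. Call move $k$ \emph{active} if $\alpha_k(\bz)>0$.

\claim{Claim: Some self is protected in all active moves and is a winner of one of them.}
By (ii), the priority sets of the active priority moves are nested. Let $k_0$ be an active priority move with the smallest such set, or any active move if no priority move is active. Fix an agent $i$ who has a winner in move $k_0$.

Among the active moves in which $i$ has a winner, take one whose protected set $B\subseteq S_i$ is smallest. By (i), $B$ is contained in the protected set of each of these moves. Let $s\in B$ be a winner of the chosen move. An active priority move protects all selves that $k_0$ protects, and hence protects $s$. An active leximin move in which $i$ has a winner protects $B$. Any other active leximin move protects all of $S_i$. This proves the claim.

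\medskip
So $s$ weakly prefers $\bz+\bd^k$ to $\bz$ for every active $k$, and strictly for one. By (C), she strictly prefers $\sum_k\alpha_k(\bz)(\bz+\bd^k)$ to $\bz$. But these two allocations are equal.
\end{proof}

\subsection{Aggregate envy-freeness}\label{sub:ef}
\begin{proof}[Proof of Theorem \ref{main}]
Fix $\bx\in E$, an agent $i$, a possibly empty set $B\subseteq S_i$ and a nonempty group $J$. We measure what happens if $i$ exchanges $x_i$ for $\bar x_J$:
\begin{align*}
\gain_i(B,J,\bx)&=\max\bigl(\{0\}\cup\{u_s(\bar x_J)-u_s(x_i):s\in B\}\bigr),\\
\loss_i(B,J,\bx)&=\max\bigl(\{0\}\cup\{u_s(x_i)-u_s(\bar x_J):s\in B\}\cup\{-u_s(\bar x_J):s\in S_i\}\bigr).
\end{align*}
Both are continuous in $\bx$. The loss is zero exactly when all selves in $B$ weakly prefer $\bar x_J$ to $x_i$ and all selves of $i$ weakly prefer $\bar x_J$ to $\bar e$. For $B=\emptyset$ and $J=I$, both quantities vanish.

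A \emph{plan} $\Pi=(B_i,J_i)_{i\in I}$ chooses such a pair for each agent. There are finitely many plans. Put $A_\Pi=\bigcup_iB_i$. For each plan, fix a stationary distribution $\pi$ of the Markov chain on $I$ that moves from $i$ to a uniformly chosen member of $J_i$. Agent $i$ \emph{participates} if $\pi_i>0$. Let $\Gamma_\Pi(\bx)$ be the largest gain of a participant, and $\Lambda_\Pi(\bx)$ the largest loss of a participant.

\claim{Claim 1: If $\bx\in E_{A_\Pi}$ and $\Lambda_\Pi(\bx)=0$, then $\Gamma_\Pi(\bx)=0$.}
Define $x'_i=(1-\pi_i)x_i+\pi_i\bar x_{J_i}$. Stationarity gives $\sum_i\pi_i\bar x_{J_i}=\sum_j\pi_jx_j$, so $\bx'$ is an allocation. Agents who do not participate keep their bundles. Participants have zero loss, so (C) shows that $\bx'\in E$ and that all selves in $A_\Pi$ weakly prefer $\bx'$. If $\Gamma_\Pi(\bx)>0$, then by (C) one of them strictly prefers $\bx'$, contradicting $\bx\in E_{A_\Pi}$.

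\claim{Claim 2: There is a continuous nondecreasing $\psi:[0,\infty)\to[0,\infty)$, vanishing exactly at $0$, such that}
\begin{equation}\label{tolerance}
\Lambda_\Pi(\bx)\ge\psi(\Gamma_\Pi(\bx))\quad\text{for every plan $\Pi$ and every $\bx\in E_{A_\Pi}$.}
\end{equation}
Define
\[
\psi(\rho)=\min\bigl\{\Lambda_\Pi(\bx)+(\rho-\Gamma_\Pi(\bx))^+\;:\;\Pi\text{ a plan},\ \bx\in E_{A_\Pi}\bigr\}.
\]
The minimum is attained, because the sets $E_{A_\Pi}$ are compact by Lemma \ref{slide}. As a minimum of nondecreasing $1$-Lipschitz functions, $\psi$ is nondecreasing and continuous. The plan with $(B_i,J_i)=(\emptyset,I)$ for all $i$ gives $\psi(0)=0$. Claim 1 gives $\psi(\rho)>0$ for $\rho>0$. Taking $\rho=\Gamma_\Pi(\bx)$ gives \eqref{tolerance}.

\medskip
Say that $B\subseteq S_i$ \emph{nearly envies} $J$ at $\bx$ if $B$ is a bottom set at $x_i$ and
\[
\loss_i(B,J,\bx)<\psi\bigl(\gain_i(B,J,\bx)\bigr).
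\]
Near envy implies a positive gain. Let $A(\bx)$ be the union of all sets that nearly envy some group at $\bx$. This is a priority rule, because bottom sets are nested and near envy is defined by strict inequalities between continuous functions. Lemma \ref{priority} yields a leximin-Pareto optimal $\bx\in E$ with $\bx\in E_{A(\bx)}$. Fix this $\bx$.

\claim{Claim 3: $A(\bx)$ is empty.}
Suppose not, and put $B_i=A(\bx)\cap S_i$. If $B_i\neq\emptyset$, then $B_i$ is the largest of a chain of nearly envious sets, so it nearly envies some group $J_i$. If $B_i=\emptyset$, put $J_i=I$. This defines a plan $\Pi$ with $A_\Pi=A(\bx)$.

If an agent with $B_i=\emptyset$ participates, then $\pi_j\ge\pi_i/n>0$ for all $j$. So in every case some agent with $B_i\ne\emptyset$ participates, and $\psi(\Gamma_\Pi(\bx))>0$. Participants with $B_i=\emptyset$ have zero loss. Every other participant has a loss below $\psi$ of her own gain. Hence $\Lambda_\Pi(\bx)<\psi(\Gamma_\Pi(\bx))$, contradicting \eqref{tolerance}.

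\claim{Claim 4: $x_i\succsim^{lex}_i\bar x_J$ for all $i$ and $J$.}
Suppose $\bar x_J\succ^{lex}_ix_i$. Then all selves of $i$ have nonnegative utility at $\bar x_J$. Lemma \ref{bottom} therefore gives a bottom set with zero loss and positive gain. That set nearly envies $J$, contradicting Claim 3.
\end{proof}

The leximin aggregator depends on how the selves' utilities are scaled. Since the hypothesis is ordinal, Theorem \ref{main} holds for every scaling with $u_s(\bar e)=0$.

Egalitarian equivalence behaves differently. The economy in Proposition 4.3(a) of \citet{BS} has no unambiguous-FS Pareto optimum that is egalitarian-equivalent for any aggregator. Its selves are linear or Cobb-Douglas, so they have parallel flats.

\section{Weakly convex preferences}
We now drop parallel flats for a single self. Theorem \ref{negative} rules out all aggregators at once, and Proposition \ref{negative-lex} rules out leximin in a better-behaved economy. Both use the format of Subsection \ref{transfers} and the smooth convex function
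\[
\eta(r)=\begin{cases}r^2/2&\text{if }|r|\le1,\\ |r|-1/2&\text{otherwise.}\end{cases}
\]

\subsection{Arbitrary aggregators}
In the following economy, if all transfers are zero, efficiency makes agent 1 unambiguously envy agent 2. So agent 2 must be taxed. But any tax lifts agent 4 above her fair share and tilts her indifference surfaces. Efficiency then moves agent 4 to the position of agent 2, who envies her. Agent 3 ensures that no change of prices can offset the tilt.

\begin{theorem}\label{negative}
For all $n\ge4$ and $G\ge3$, there is an economy with strictly monotone convex preferences in which every unambiguous-FS Pareto optimum has an agent who unambiguously envies another. One agent has two selves, the others are fully rational, and all selves but one have parallel flats.
\end{theorem}
\begin{proof}
Take $m=2$, and define the following sets of positions:
\begin{itemize}
\item the segment $H$ from $P=(-1,2)$ to $Q=(8,1)$;
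\item the triangle $K$ with vertices $P$, $(0,-1)$ and $(1,0)$;
\item the rectangle $D=[-15,7]\times[-1,2]$.
\end{itemize}
Then $[-\frac14,\frac14]^2\subseteq K\subseteq D$. In both $H$ and $K$, the point $P$ is the unique point with the smallest first coordinate. Put $V(y)=\min\{y^1,y^2+7\}$ and $\omega(\ell)=\min\{1,2\sqrt{\ell^+}\}$. The utilities are:
\begin{align*}
&\text{agent 1 (two selves):}&&t\quad\text{and}\quad t+V(y)/4,\\
&\text{agent 2:}&&t-\dist(y,H)+\dist(0,H),\\
&\text{agent 3:}&&t-\eta(y^1)-\eta(y^2),\\
&\text{agent 4:}&&\text{the solution $\ell$ of }\ t=\ell+\dist(y,D)+\omega(\ell)\dist(y,K),\\
&\text{agents $i\ge5$:}&&t-\|y\|.
\end{align*}
Distances to polytopes are piecewise linear in our norm. So by Proposition \ref{examples}, all selves except agent 4 have parallel flats. The fair-share guarantee implies $t_i\ge0$ for $i\ne2$ and $t_2\ge-\dist(0,H)$, so all transfers are bounded. It then bounds the positions of agents $i\ge2$, and hence that of agent 1. Subsection \ref{transfers} therefore applies.

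Suppose an unambiguous-FS Pareto optimum has no unambiguous envy. Let $g$ be given by Lemma \ref{slope}, and let $\ell\ge0$ be the utility of agent 4.

\claim{Claim 1: $|g|\le\frac14$, $y_2\in H$, $y_3=g\in K$, and $y_i=0$ for $i\ge5$.}
The function $f_1(y)=t_1+\frac14(V(y_1)-V(y))^+$ is $\frac14$-Lipschitz, so $|g|\le\frac14$. If $y_2\notin H$, moving to a nearest point of $H$ would show that $|g|\ge1$. The same argument gives $y_i=0$ for $i\ge5$. Since $f_3$ is differentiable, $g^k=\eta'(y_3^k)$ for $k=1,2$, and so $y_3=g$.

\claim{Claim 2: If $\ell=0$, then $g=0$ and $y_4\in D$. If $\ell>0$, then $y_4\in K$.}
Agent 4 values a bundle with position in $K$ at exactly its transfer. She does not envy agent 3, who has the fair-share guarantee, so
\[
\ell\ge t_3\ge\eta(g^1)+\eta(g^2)\ge|g|^2/2 .
\]
If $\ell=0$, then $g=0$, and $y_4$ minimizes $f_4=\dist(\cdot,D)$. If $\ell>0$, the displayed inequality gives $\omega(\ell)>|g|$. Were $y_4\notin K$, a nearest point $y$ of $K$ would satisfy
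\[
f_4(y)=\ell\le f_4(y_4)-\omega(\ell)\|y-y_4\|,
\]
which would imply $|g|\ge\omega(\ell)$.

\claim{Claim 3: If $\ell>0$, agent 2 envies agent 4.}
Hold all transfers fixed. Agent 2 is indifferent among positions in $H$, agent 4 among positions in $K$, and the first self of agent 1 among all positions. Pareto optimality thus requires $(y_2,y_4)$ to maximize $V(y_1)=V(-y_2-y_4-g)$ over $H\times K$.

The pair $(P,P)$ gives $V=\min\{2-g^1,3-g^2\}=2-g^1$. Every other pair makes the first coordinate of $y_1$ smaller than $2-g^1$. Hence $y_2=y_4=P$. Since $t_4=\ell>0$ and only agent 2 can have a negative transfer, $t_2<0$. So agent 2 envies agent 4.

\claim{Claim 4: If $\ell=0$, agent 1 unambiguously envies agent 2.}
Now $t_4=0$, and agent 4 is indifferent among positions in $D$ at this transfer. As in Claim 3, $(y_2,y_4)$ maximizes $V(-y_2-y_4)$ over $H\times D$. Second coordinates are at least $1$ on $H$ and at least $-1$ on $D$, so this value is at most $7$. It equals $7$ exactly when $y_2=Q$ and $y_4=(-15,-1)$. Hence these are the positions of agents 2 and 4, and $y_1=(7,0)$.

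All agents other than 2 thus have positions in $D$. Agent 4 has positive utility for any bundle with such a position and a positive transfer. As she envies nobody, all these agents have zero transfers, and so $t_2=0$ too. The first self of agent 1 is then indifferent between $x_1$ and $x_2$. The second strictly prefers $x_2$, because $V(Q)=8>7=V(y_1)$.

\medskip
Claims 3 and 4 contradict the absence of unambiguous envy.
\end{proof}

The theorem covers aggregators that vary across agents and economies. It also covers intransitive aggregators, as long as they respect $\succ^U_i$.

\subsection{The leximin aggregator}
Leximin envy is more frequent than unambiguous envy, and it can pin down prices exactly. An arbitrarily slight tilt then has the effect described above, and a concave utility can produce such a tilt.

\begin{proposition}\label{negative-lex}
Some two-good economy with strictly increasing concave utilities has no unambiguous-FS Pareto optimum that is aggregate-EF for the leximin aggregator. All its selves but one have parallel flats.
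\end{proposition}
\begin{proof}
Take $m=1$ and eight agents with the following utilities:
\begin{align*}
&\text{agents 1, 2, 3 (two selves each):}&&t\quad\text{and}\quad40t+10y,\\
&\text{agents 4, 5:}&&t-\dist(y,[-8,0]),\\
&\text{agent 6:}&&t-\eta(\dist(y,[1,6]))+1/2,\\
&\text{agent 7:}&&t-|y-6|+6.
\end{align*}
The utility of agent 8 is given by the jointly convex function
\[
f(\ell,y)=\ell+\sqrt{(\ell^+)^2+(y+8)^2}-(y+8)+2(y-6)^+ .
\]
Note that $f(0,y)=2\dist(y,[-8,6])$, and that for $\ell>0$ the function $f(\ell,\cdot)$ has the unique minimizer $6$. By Proposition \ref{examples}, all other selves have parallel flats.

The fair-share guarantee gives $t_6\ge-\frac12$, $t_7\ge-6$ and $t_i\ge0$ for all other $i$. So no transfer exceeds $6.5$. It then bounds the positions of agents 4 to 8, and bounds those of agents 1 to 3 from below. The zero-sum condition bounds the latter from above, so Subsection \ref{transfers} applies.

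Suppose an unambiguous-FS Pareto optimum is aggregate-EF for the leximin aggregator. Since $f_1(y)=t_1+\frac14(y_1-y)^+$, Lemma \ref{slope} holds with $g=-\epsilon$ for some $\epsilon\in[0,\frac14]$.

\claim{Claim 1: $y_4=y_5=-8$, $y_6=1-\epsilon$, $y_7=6$ and $y_8\in[-8,6]$.}
Lemma \ref{slope} gives $y_4,y_5\in[-8,0]$, $y_7=6$ and $y_8\in[-8,6]$. It gives $y_6=1-\epsilon$ if $\epsilon>0$, and $y_6\in[1,6]$ if $\epsilon=0$. Raising $y_1$ at a fixed transfer benefits one self of agent 1 and leaves the other indifferent. So by Pareto optimality none of agents 4, 5 and 6 can lower her position at a fixed transfer without loss. The claim follows.

\claim{Claim 2: $1\le y_1<6$.}
By Claim 1, $y_1+y_2+y_3=9+\epsilon-y_8$ lies in $[3,17.25]$. One of these three agents therefore has a position of at least $1$, and her second self has utility at least $10$. The three agents are identical and do not envy each other, so they have the same sorted utility vector. No first self has utility above $6.5$, so their utilities agree self by self. They thus have the same bundle, and $y_1\in[1,5.75]$.

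\claim{Claim 3: $\epsilon=0$.}
Agent 6 does not envy agent 1, so Claim 2 gives $t_6-\epsilon^2/2\ge t_1\ge0$. The lowest utility of agent 1's selves is then $t_1$ at $x_1$ and $t_6$ at $x_6$. Agent 1 does not envy agent 6, so $t_1\ge t_6$. Hence $\epsilon=0$.

\medskip
All agents other than 7 have nonnegative transfers. If $t_7\ge0$, then all transfers are zero, and agent 1 unambiguously envies agent 7 because $y_7>y_1$. So $t_7<0$, and some agent has a positive transfer. All positions lie in $[-8,6]$, so agent 8 has positive utility for that agent's bundle. Her own utility $\ell$ is therefore positive. By Claim 3, $y_8$ minimizes $f(\ell,\cdot)$, so $y_8=6=y_7$. But $t_8\ge\ell>0>t_7$, so agent 7 envies agent 8, a contradiction.
\end{proof}

With two agents, convexity alone suffices for every aggregator \citep[Theorem 3.1]{BS}. Theorem \ref{negative} starts at four agents and three goods. We leave open whether unambiguous envy can always be avoided in convex economies with three agents, with two goods, or with concave utilities.

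\section{Related work}
\subsection{Multi-self agents and families}
The model, the fairness notions and the use of the leximin aggregator are due to \citet{BS}. Their Theorem 3.3 is the closest earlier result, and we know of no previous extension of it beyond strict convexity. \citet{SN} divide a cake among families whose members have additive valuations. They obtain efficient allocations that are envy-free for each family's average valuation, a criterion that does not guarantee a fair share to each member.

\subsection{Envy-free Pareto optima}
For fully rational agents, existence goes back to \citet{Foley} and \citet{Varian}. Varian also showed that efficient allocations have no envy cycles. Claim 1 in the proof of Theorem \ref{main} adapts that observation to bottom sets and group averages. The comparison with group averages is Zhou's notion of strict fairness \citep{Zhou}. \citet{SV} treat a different discontinuous domain, in which agents rank the goods themselves lexicographically.

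The idea of favoring envious agents in a fixed-point argument appears in \citet{CT} and \citet{EMZ}, who adjust welfare weights. The latter combine fairness with participation constraints and permit envy that these constraints justify. For linear utilities they use the closedness of the Pareto set to obtain full Pareto optimality. Closedness plays a similar role here, where it yields the function $\psi$.

\subsection{Flats and fixed points}
The partition-of-unity argument in Lemma \ref{priority} follows \citet{Browder}. Balancing trades by a stationary distribution is familiar from Cobb-Douglas exchange economies \citep{Eaves}. Parallel flats are an ordinal relative of faithful convexity \citep{Rock71}, and the tilting indifference surfaces in Theorem \ref{negative} resemble the examples of \citet{deFinetti}.

The market failure in the introduction arises because an agent's income just suffices to give all her selves the fair share. Similar minimum-income problems have been addressed with hierarchies of prices \citep{Florig,BLXZ}. Theorem \ref{negative} shows that no price system can deliver efficiency, the unambiguous fair-share guarantee and aggregate envy-freeness in all convex economies.

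\end{document}
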